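\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Csp}{\calC_{\mathrm{sp}}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\vb}{{\boldsymbol b}}
\newcommand{\vc}{{\boldsymbol c}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bbet}{{\boldsymbol\beta}}
\newcommand{\bgam}{{\boldsymbol\gamma}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PIT}{\mathrm{PIT}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Div}[2]{\mathrm{Div}(#1/#2)}
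\newcommand{\Fac}[2]{\mathrm{Factor}(#1|_{#2})}
\newcommand{\Irr}{\textup{Irred-Proj}}

\title{Computing Low Degree Factors\\ without Hilbert's Irreducibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dutta, Sinhababu, and Thierauf proved that, for any class of polynomials,
computing the irreducible factors of constant degree reduces deterministically
to identity tests and divisibility tests.
Their proof rests on an effective version of Hilbert's Irreducibility Theorem.
We give a short proof that uses one resultant and linear algebra instead.
We project the input to two variables and factor the projection.
For each irreducible factor~$h$, we take a polynomial of least degree whose
projection is divisible by~$h$. Every constant-degree irreducible factor of the
input arises in this way.

The bounds improve as well. For an $n$-variate input of degree~$d$ and factors
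of degree at most~$\delta$, we need
\begin{enumerate}
\item $2d$ divisibility tests instead of $d^2n^{\poly(\delta)}$, and
\item an overhead of $n^{O(\delta^2)}$ instead of $n^{O(\delta^5)}$.
\end{enumerate}
We also give a short proof of their companion theorem on \emph{sparse} factors.
\end{abstract}

\section{Introduction}

In \emph{multivariate polynomial factorization}, we have access to a polynomial
$f\in\Q[z_1,\dots,z_n]$ and want to know its irreducible factors.
Randomized polynomial-time algorithms exist when $f$ is given by a
circuit~\cite{Kal89} or by a blackbox~\cite{KT90}.
For general circuits, removing the randomness is equivalent to derandomizing
\emph{polynomial identity testing} (PIT)~\cite{KSS15}.
When $f$ comes from a restricted class~$\calC$, one would like to get by with
tests for that class.

Dutta, Sinhababu, and Thierauf~\cite{DST24} achieved this for the factors of
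degree at most a constant~$\delta$.
They use PIT only for the top-degree homogeneous component of~$f$.
In addition, they test whether $f$ and its derivatives are divisible by
polynomials of degree at most~$\delta$.
The subject of this paper is a simpler proof of their theorem.

\paragraph{Irreducibility projection.}
The algorithm of~\cite{DST24} makes $f$ monic, projects it to three variables,
factors the projection, maps the factors back, and tests them for divisibility.
Mapping back requires the low-degree irreducible factors to stay irreducible
under the projection. This is the hard part of the proof.
It invokes Kaltofen's effective Hilbert Irreducibility Theorem~\cite{Kal95}
to get a certifying polynomial of degree $2\delta^5$, and keeps this polynomial
nonzero by an isolating substitution, which is later inverted.

\paragraph{Other approaches.}
Kumar, Ramanathan, and Saptharishi~\cite{KRS24} compute constant-degree factors
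of sparse polynomials and constant-depth circuits by Hensel lifting.
They need a hitting set for the resultant of the unknown factor and its
cofactor, which lies in a larger class than~$f$.
More recent work treats sparse polynomials and factors of bounded individual
degree~\cite{CS26,BKRS26}, and factors constant-depth circuits completely,
given PIT for such circuits~\cite{BKR25,BKR26}.
These results depend on the structure of the respective class.
One can also let a factor split under the projection and try all ways to
reassemble it, in the spirit of~\cite{BSV20}.
That gives up to about $d^{\delta}$ candidates, whereas in the theorem
of~\cite{DST24} the exponent of~$d$ does not depend on~$\delta$.

\subsection{Our results}

\paragraph{Constant-degree factors.}
Theorem~\ref{thm:main} is the main theorem of~\cite{DST24}, for the same classes
and oracles, whitebox or blackbox, with a smaller time bound.
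The proof uses a projection~$\varphi$ to two variables and makes no attempt to
preserve irreducibility.
Let $g$ be an irreducible factor of degree at most~$\delta$, and let $h$ be
\emph{any} irreducible factor of~$\varphi(g)$. We show that
\[
  h\mid\varphi(p)\iff g\mid p,
  \qquad\text{for all $p$ of degree at most $\delta$.}
\]
The left side is a linear condition on~$p$, and $g$ is its nonzero solution of
least degree. So a single piece of $\varphi(g)$ determines~$g$, and nothing has
to be reassembled.
The equivalence follows from the resultant of $g$ and~$p$.
As both have constant degree, so does the resultant, whatever $f$ is.

Apart from textbook algebra, the only result we quote for this theorem is that
bivariate polynomials can be factored in polynomial time.
The irreducibility theorem, the isolation step with its inversion, and the
third variable are all gone, and no lifting replaces them.

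\paragraph{Sparse factors.}
The second general theorem of~\cite{DST24} computes sparse factors, with
irreducibility-preserving projections as a further oracle.
We reprove it in Section~\ref{sec:sparse}.
That section is not needed for the main theorem.

\paragraph{Origin of the ideas.}
Recovering a factor as the least-degree multiple of one of its local pieces
goes back to Lenstra, Lenstra, and Lov\'asz~\cite{LLL82} and
Kaltofen~\cite{Kal85}. Numerical algorithms similarly interpolate a factor from
points on its zero set~\cite{CGKW02,SVW04}.
Keeping polynomials coprime by hitting their resultant is also well
established~\cite{BSV20,KRS24,CS26}.
Our contribution is to combine the two, applying the resultant to $g$ and a
competing solution~$p$ of the linear system, rather than to two factors of~$f$.
The first and last steps of the algorithm, making $f$ monic and testing the
candidates, are as in~\cite{DST24}.
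The lemmas of Section~\ref{sec:prelim} are all standard.

\section{Preliminaries}\label{sec:prelim}

We work over~$\Q$ with variables $\z=(z_1,\dots,z_n)$, where $n\ge2$.
Let $\calP(n,d)$ denote the polynomials in $\Q[\z]$ of degree at most~$d$.
We fix a constant $\delta\ge1$ and put $\calD_\delta=\calP(n,\delta)$.
Factors are listed up to nonzero scalar multiples.
The top-degree homogeneous component of $f$ is $\Hom[f]$.
For a class~$\calC$, let $\Hom[\calC]=\{\Hom[f]\mid f\in\calC\}$, and let
$\partial\calC$ consist of all $\partial^e f/\partial z_i^e$ with $f\in\calC$,
$1\le i\le n$, and $e\ge0$.

\subsection{Computational problems and complexity measures}

We adopt the setting of~\cite{DST24}. For classes $\calC$ and $\calD$, the
problems are as follows.
\begin{itemize}
\item $\PIT(\calC)$: is a given $f\in\calC$ the zero polynomial?
\item $\Div{\calC}{\calD}$: is a given $f\in\calC$ divisible by a given $g\in\calD$?
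\item $\Fac{\calC}{\calD}$: list the irreducible factors of a given $f\in\calC$
      that lie in~$\calD$, and their multiplicities.
\end{itemize}
We write $\T_X$ for the time to solve problem~$X$.
A blackbox PIT algorithm evaluates its input on a hitting set.
A whitebox PIT algorithm reads a representation of its input.
As in~\cite[Lemma~2.1]{DST24}, it may also be called after some variables have
been set to constants.

From now on, $\calC\subseteq\calP(n,d)$ is a class of polynomials of size at
most~$s$ in any model that allows evaluation in time $\poly(snd)$.
The input $f\in\calC$ has degree $d\ge1$.
(If $d$ is only an upper bound, at most $d$ identity tests on the homogeneous
components, from the top down, reveal the degree.)
The exponent hidden in $\poly(\cdot)$ never depends on~$\delta$.
Like~\cite{DST24}, we omit bit lengths from the bounds.
Outside the oracle calls, we use only interpolation, linear algebra, and dense
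factoring, so the lengths of the numbers involved enter polynomially.

\subsection{Transformation to a monic polynomial}

Call $\bal\in\Q^n$ \emph{admissible} for $f$ if $\Hom[f](\bal)\ne0$, or
equivalently, if $f(\bal x)\in\Q[x]$ has the same degree as~$f$.

\begin{lemma}\label{lem:alpha}
An admissible point for $f\in\calC$ can be found in time
$nd\,\T_{\PIT(\Hom[\calC])}$.
\end{lemma}

\begin{proof}
In the blackbox case, the hitting set contains one.
In the whitebox case, fix the variables of $\Hom[f]$ one by one, keeping the
polynomial nonzero. At most $d$ values are bad for each variable.
So we test $1,\dots,d$, and use $d+1$ if they are all bad.
\end{proof}

\begin{lemma}\label{lem:monic}
Let $\bal$ be admissible for~$f$, let $g\mid f$, and let $\vc$ be a vector of $n$
polynomials that do not involve~$x$.
Then $g(\bal x+\vc)$ has $x$-degree $\deg g$.
Each of its non-constant divisors has positive $x$-degree and a constant leading
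coefficient in~$x$.
\end{lemma}

\begin{proof}
Since $\Hom[g]$ divides $\Hom[f]$, the number $\Hom[g](\bal)$ is nonzero.
So the leading term of $g(\bal x+\vc)$ in~$x$ is $\Hom[g](\bal)\,x^{\deg g}$.
Leading coefficients multiply, hence every divisor has a constant one.
In particular, a divisor of $x$-degree~$0$ is a constant.
\end{proof}

\subsection{Basics of factoring and PIT}

We quote two classical facts.

\begin{theorem}[Dense factoring~\cite{Kal85,Len84}]\label{thm:dense}
For a fixed number of variables, a polynomial over~$\Q$ given by its coefficients
can be factored into irreducibles deterministically, in time polynomial in its
degree and the bit length of the coefficients.
\end{theorem}

\begin{lemma}[Resultant, see {\cite[Section~6.3]{GG13}}]\label{lem:res}
Let $A,B\in\Q[x,\z]$ be nonzero and coprime, with $\deg_x A\ge1$.
Their resultant $R\in\Q[\z]$ with respect to~$x$ is nonzero, and $R=UA+VB$ for
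some $U,V\in\Q[x,\z]$.
It is a determinant of order $\deg_xA+\deg_xB$ whose nonzero entries are
$x$-coefficients of $A$ and~$B$.
\end{lemma}

The next lemma passes a curve through the usual hitting set for low-degree
polynomials (see~\cite{KRS24} for the set and~\cite{SY10} for the curve).

\begin{lemma}[Hitting curve]\label{lem:curve}
For a constant~$k$, one can compute in time $\poly(n^k)$ a vector
$\bgam(y)\in\Q[y]^n$ of degree less than $(kn+1)^k$ such that
$R(\bgam(y))\ne0$ for every nonzero $R\in\calP(n,k)$.
\end{lemma}

\begin{proof}
List the points $\va_1,\va_2,\dots$ of $\{0,\dots,k\}^n$ with at most $k$ nonzero
coordinates. There are at most $(kn+1)^k$ of them.
Define $\bgam$ by Lagrange interpolation from $\bgam(j)=\va_j$.
Pick a monomial of~$R$ and set all variables outside it to zero.
What remains is a nonzero polynomial of degree at most~$k$ in at most $k$
variables, and it cannot vanish on the whole grid with side $\{0,\dots,k\}$.
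Thus $R(\bgam(j))\neq0$ for some~$j$.
\end{proof}

Multiplicities are found by differentiating, as in~\cite[Lemma~4.1]{KRS24}.

\begin{lemma}[Multiplicity]\label{lem:mult}
Let $g$ be irreducible and depend on~$z_i$.
The multiplicity of $g$ in~$f$ is the least $e\ge0$ with
$g\nmid\partial^ef/\partial z_i^e$.
\end{lemma}

\begin{proof}
Write $'$ for $\partial/\partial z_i$.
For $e\ge1$ and $g\nmid u$, we have $(g^eu)'=g^{e-1}(eg'u+gu')$.
As $g'$ is nonzero and of smaller degree than~$g$, the second factor is not
divisible by~$g$.
So each differentiation lowers a positive multiplicity by exactly one.
\end{proof}

\section{Computing the low-degree factors}\label{sec:low}

We first compute a list of candidates without any oracle.
We then apply it to products of constant-degree polynomials, and to
arbitrary~$f$.

\subsection{Candidates from a bivariate projection}

Let $\bal$ be admissible for~$f$.
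Let $\bgam$ be the curve of Lemma~\ref{lem:curve} for $k=2\delta^2$, and let
$N=(kn+1)^k=O(n^{2\delta^2})$. Our projection is the ring homomorphism
\[
  \varphi:\Q[\z]\to\Q[x,y],\qquad \varphi(p)=p(\bal x+\bgam(y)).
\]

\begin{lemma}[One piece determines the factor]\label{lem:key}
Let $g\in\calD_\delta$ be an irreducible factor of~$f$, and let $h$ be an
irreducible factor of~$\varphi(g)$. Then, for all $p\in\calD_\delta$,
\[
  h\mid\varphi(p)\iff g\mid p .
\]
\end{lemma}

\begin{proof}
If $g\mid p$, then $h\mid\varphi(g)\mid\varphi(p)$.
Now let $g\nmid p$, so that $g$ and $p$ are coprime.
Then $A=g(\bal x+\z)$ and $B=p(\bal x+\z)$ are coprime too, because
$\z\mapsto\bal x+\z$ defines an automorphism of $\Q[x,\z]$.
By Lemma~\ref{lem:monic}, both $A$ and $h$ have positive $x$-degree.

The resultant $R(\z)=UA+VB$ of Lemma~\ref{lem:res} is nonzero.
It is a determinant of order at most $2\delta$ with entries of degree at
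most~$\delta$, so $\deg R\le2\delta^2$. Substituting $\z=\bgam(y)$ gives
\[
  0\ne R(\bgam(y))=U(x,\bgam(y))\,\varphi(g)+V(x,\bgam(y))\,\varphi(p).
\]
The left side does not involve~$x$, so $h$ does not divide it.
Since $h\mid\varphi(g)$, we conclude that $h\nmid\varphi(p)$.
\end{proof}

\begin{algorithm}[htb]
\caption{\textsc{Candidates}}\label{alg:cand}
\DontPrintSemicolon
\KwIn{Evaluation access to $f$, an admissible point $\bal$, and a constant $\delta$.}
\KwOut{A list that contains the irreducible factors of $f$ of degree at most $\delta$.}
\BlankLine
Interpolate the bivariate polynomial $\varphi(f)$ and factor it\;
\For{each irreducible factor $h$ of $\varphi(f)$}{
  Find a nonzero $p_h\in\calD_\delta$ of least degree with $h\mid\varphi(p_h)$, if there is one\;
}
\Return the polynomials $p_h$, without repetitions up to scalars\;
\end{algorithm}

\begin{lemma}\label{lem:cand}
Algorithm~\ref{alg:cand} returns at most $d$ polynomials.
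They are all irreducible, and they include every irreducible factor of~$f$ of
degree at most~$\delta$.
The algorithm takes $\poly(dn^{\delta^2})$ steps and evaluations of~$f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monic}, $\varphi(f)$ has $x$-degree~$d$ and each $h$ has positive
$x$-degree. So there are at most $d$ choices of~$h$.

No $p_h$ is constant, since $h\mid\varphi(p_h)$.
If $p_h=p_1p_2$ with both factors non-constant, then the prime~$h$ divides
$\varphi(p_1)$ or $\varphi(p_2)$, contrary to the minimality of the degree.
So $p_h$ is irreducible.

Let $g\in\calD_\delta$ be an irreducible factor of~$f$.
Then $\varphi(g)$ divides $\varphi(f)$ and is non-constant by
Lemma~\ref{lem:monic}. So the loop meets an irreducible factor $h$
of~$\varphi(g)$. By Lemma~\ref{lem:key}, $p_h$ exists and is a nonzero multiple
of~$g$ of least degree. Hence it is $g$, up to a scalar.

For the running time, $\varphi(f)$ has degree at most $dN$.
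We interpolate it from $(dN+1)^2$ values and factor it by
Theorem~\ref{thm:dense}. In line~3, for $r=1,\dots,\delta$ in turn, consider
\[
  \varphi(p)=h\,q,\qquad p\in\calP(n,r),\quad q\in\Q[x,y],\quad \deg q\le\delta N .
\]
This is a homogeneous linear system of size $\poly(dN)$ in the coefficients of
$p$ and~$q$. A nonzero solution has $p\ne0$, and the first one found gives~$p_h$.
\end{proof}

\subsection{Factors of a constant degree product}

If every irreducible factor of $f$ is promised to have low degree, no oracle is
needed.

\begin{theorem}[{\cite[Theorem~3.1]{DST24}}]\label{thm:promise}
A product $f$ of polynomials from~$\calD_\delta$ can be factored into irreducibles,
with multiplicities, in $\poly(dn^{\delta^2})$ steps and evaluations of~$f$.
\end{theorem}

\begin{proof}
Here $\Hom[f]$ is a product of nonzero polynomials from~$\calD_\delta$.
So $\Hom[f](\bgam(y))$ is nonzero, and it has degree at most~$dN$.
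Therefore one of $\bgam(0),\dots,\bgam(dN)$ is admissible.
Among these points, choose an $\bal$ that maximizes $\deg f(\bal x)$, and run
Algorithm~\ref{alg:cand}.

Each $h$ divides $\varphi(g)$ for some irreducible factor $g$ of~$f$.
By Lemma~\ref{lem:key}, this $g$ is unique and equals~$p_h$, up to a scalar.
So the list consists exactly of the irreducible factors of~$f$.
By uniqueness, the multiplicity of $g$ in~$f$ is that of $h$ in $\varphi(f)$
divided by that of $h$ in~$\varphi(g)$.
\end{proof}

\subsection{Constant degree factors}

Without the promise, some candidates may not divide~$f$.
The divisibility oracle removes them.

\begin{theorem}[Main theorem, {\cite[Theorem~3.2]{DST24}}]\label{thm:main}
For every constant~$\delta$, the problem $\Fac{\calC}{\calD_\delta}$ can be solved
deterministically in time
\[
  nd\,\T_{\PIT(\Hom[\calC])}
  \;+\;2d\,\T_{\Div{\partial\calC}{\calD_\delta}}
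  \;+\;\poly(s,n^{\delta^2},d).
\]
\end{theorem}

\begin{proof}
Find an admissible point by Lemma~\ref{lem:alpha} and run
Algorithm~\ref{alg:cand}.
For each candidate~$p$, choose a variable~$z_i$ that occurs in it.
Test $p\mid\partial^ef/\partial z_i^e$ for $e=0,1,2,\dots$, and stop at the first
$e$ for which the answer is no. Output $(p,e)$ if $e\ge1$.

The output is correct by Lemmas~\ref{lem:cand} and~\ref{lem:mult}.
A candidate of multiplicity~$e$ takes $e+1$ tests.
There are at most $d$ candidates, and their multiplicities sum to at most~$d$.
So there are at most $2d$ tests.
\end{proof}

The bound in~\cite{DST24} has $d^2n^{\poly(\delta)}$ in place of $2d$, and
$n^{\poly(\delta)}$ in place of $n^{\delta^2}$.
The applications given there to sparse polynomials, constant-depth circuits, and
read-once oblivious branching programs only insert bounds for the two oracles.
They can use Theorem~\ref{thm:main} without change.

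\section{Computing the sparse factors}\label{sec:sparse}

Let $\Csp$ be the set of polynomials in $\calP(n,d)$ with at most $s$ monomials.
Given~$\bal$, call a pair $(\vb,\vc)\in\Q^{2n}$ \emph{good} for $g$ if
$g(\bal x+\vb t+\vc)\in\Q[x,t]$ is irreducible.
The additional oracle of~\cite{DST24} is the following.
\begin{itemize}
\item $\Irr(\Csp)$: given $\bal\in(\Q\setminus\{0\})^n$, compute a set
$H\subseteq\Q^{2n}$ that contains a good pair for every irreducible $g\in\Csp$
with $\Hom[g](\bal)\ne0$.
\end{itemize}
(In~\cite{DST24}, $g$ is scaled so that $g(\bal x+\z)$ is monic.)
We also use sparse interpolation.

\begin{theorem}[\cite{KS01}]\label{thm:ks}
In time $\poly(snd)$ one can compute a set $\calE\subseteq\Q^n$ such that every
$g\in\Csp$ can be reconstructed from its values on~$\calE$ in time $\poly(snd)$.
\end{theorem}

Following Kaltofen and Trager~\cite{KT90}, the proof in~\cite{DST24} factors one
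projection for each point of~$\calE$ and matches up the results.
We put all the points on one curve, so that no matching is necessary.
Factoring after substituting such a generator also appears
in~\cite{BKR25,CS26}.

\begin{theorem}[{\cite[Theorem~4.2]{DST24}}]\label{thm:sparse}
The problem $\Fac{\calC}{\Csp}$ can be solved deterministically in time
\[
  nd\,\T_{\PIT(\Hom[\calC])}
  \;+\;2d\,\T_{\Div{\partial\calC}{\Csp}}
  \;+\;\poly(snd)\,\T_{\Irr(\Csp)} .
\]
\end{theorem}

\begin{proof}
Find an admissible $\bal$ by Lemma~\ref{lem:alpha}.
The polynomial $\Hom[f](\alpha_1+\tau,\dots,\alpha_n+\tau)\prod_i(\alpha_i+\tau)$
in~$\tau$ is nonzero and has degree at most $d+n$.
So adding a suitable $\tau\in\{0,\dots,d+n\}$ to all coordinates makes them
nonzero and keeps $\bal$ admissible. Compute $H$ for this~$\bal$.

For $W\subseteq H$, list the pairs of
$W\cup\{(\boldsymbol 0,\bom)\mid\bom\in\calE\}$ as $(\vb_j,\vc_j)$, $j=1,2,\dots$.
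Interpolate a curve with $(\bbet(j),\bgam(j))=(\vb_j,\vc_j)$, and put
\[
  \psi_W(p)=p(\bal x+\bbet(y)\,t+\bgam(y))\in\Q[x,t,y].
\]
For $|W|\le d+1$, we can interpolate and factor $\psi_W(f)$ in time $\poly(snd)$.
It has at most $d$ irreducible factors, by Lemma~\ref{lem:monic}.
Moreover, for every $g\mid f$,
\begin{equation}\label{eq:good}
  \text{$W$ contains a good pair for $g$}
  \quad\Longrightarrow\quad \text{$\psi_W(g)$ is irreducible.}
\end{equation}
Indeed, by Lemma~\ref{lem:monic}, non-constant factors of $\psi_W(g)$ stay
non-constant when we set $y=j$.

\emph{Shrinking $H$.}
Start with $W=\emptyset$ and insert the pairs of $H$ one at a time.
After each insertion, factor $\psi_W(f)$.
For each irreducible factor~$h$, mark one pair $(\vb_j,\vc_j)\in W$ for which
$h(x,t,j)$ is irreducible, if there is one. Delete the unmarked pairs, which
leaves at most~$d$.
If $W$ contained a good pair for a factor~$g$, then $\psi_W(g)$ is one of
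the~$h$ by~\eqref{eq:good}, and the pair marked for it is good for~$g$.
So the final $W$ has a good pair for every irreducible factor of $f$ in~$\Csp$.
The time is $|H|\,\poly(snd)$, and $|H|\le\T_{\Irr(\Csp)}$.

\emph{Candidates.}
Factor $\psi_W(f)$ for the final~$W$.
For each irreducible factor~$h$, run the reconstruction of Theorem~\ref{thm:ks},
cut off at its time bound. As the value at $\bom\in\calE$, supply $h(0,0,j)$,
where $(\vb_j,\vc_j)=(\boldsymbol 0,\bom)$.
Keep the result $p$ if $p\in\Csp$ and $\psi_W(p)=h$.
For an irreducible factor $g\in\Csp$ of~$f$, some $h$ equals $\psi_W(\lambda g)$
with $\lambda\in\Q\setminus\{0\}$, by~\eqref{eq:good}.
The supplied values are then $\lambda g(\bom)$, so $\lambda g$ is kept.
Conversely, a kept $p$ that divides $f$ is irreducible: by
Lemma~\ref{lem:monic}, a proper factorization of~$p$ would give one of~$h$.

We finish as in Theorem~\ref{thm:main}.
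The test for $e=0$ discards the candidates that do not divide~$f$, and
Lemma~\ref{lem:mult} applies to the others.
Again there are at most $2d$ tests.
\end{proof}

\section*{Conclusion}

We end with two questions.
\begin{enumerate}
\item A factor of degree $\delta$ has $O(n^\delta)$ coefficients.
Can the overhead $n^{O(\delta^2)}$ in Theorem~\ref{thm:main} be lowered to
$n^{O(\delta)}$?
\item Sparse polynomials do not form a small linear space, and their resultants
need not be sparse. Is there nevertheless an analogue of Lemma~\ref{lem:key}
that removes the oracle $\Irr$ from Theorem~\ref{thm:sparse}?
\end{enumerate}

\begin{thebibliography}{CGKW02}

\bibitem[BKR$^+$25]{BKR25}
S.~Bhattacharjee, M.~Kumar, S.~S. Rai, V.~Ramanathan, R.~Saptharishi, and S.~Saraf.
Closure under factorization from a result of Furstenberg.
arXiv:2506.23214, 2025.

\bibitem[BKR$^+$26]{BKR26}
S.~Bhattacharjee, M.~Kumar, S.~S. Rai, V.~Ramanathan, R.~Saptharishi, and S.~Saraf.
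Deterministic factorization of constant depth circuits from whitebox PIT.
arXiv:2611.09035, 2026.

\bibitem[BKRS26]{BKRS26}
S.~Bhattacharjee, R.~Kothary, S.~S. Rai, and S.~Saraf.
Deterministic algorithms for low individual degree factors of sparse polynomials.
arXiv:2606.27293, 2026.

\bibitem[BSV20]{BSV20}
V.~Bhargava, S.~Saraf, and I.~Volkovich.
Deterministic factorization of sparse polynomials with bounded individual degree.
\emph{J. ACM}, 67(2), 2020.

\bibitem[CGKW02]{CGKW02}
R.~M. Corless, A.~Galligo, I.~S. Kotsireas, and S.~M. Watt.
A geometric-numeric algorithm for absolute factorization of multivariate polynomials.
In \emph{ISSAC}, 2002.

\bibitem[CS26]{CS26}
A.~Chuyoon and A.~Shpilka.
On factorization of sparse polynomials of bounded individual degree.
arXiv:2603.07589, 2026.

\bibitem[DST24]{DST24}
P.~Dutta, A.~Sinhababu, and T.~Thierauf.
Derandomizing multivariate polynomial factoring for low degree factors.
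In \emph{APPROX/RANDOM}, LIPIcs 317, 75:1--75:20, 2024.
Statement numbers refer to the full version, arXiv:2411.17330.

\bibitem[GG13]{GG13}
J.~von~zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.

\bibitem[Kal85]{Kal85}
E.~Kaltofen.
Polynomial-time reductions from multivariate to bi- and univariate integral
polynomial factorization.
\emph{SIAM J. Comput.}, 14(2):469--489, 1985.

\bibitem[Kal89]{Kal89}
E.~Kaltofen.
Factorization of polynomials given by straight-line programs.
In \emph{Randomness and Computation}, JAI Press, 1989.

\bibitem[Kal95]{Kal95}
E.~Kaltofen.
Effective Noether irreducibility forms and applications.
\emph{J. Comput. Syst. Sci.}, 50(2):274--295, 1995.

\bibitem[KRS24]{KRS24}
M.~Kumar, V.~Ramanathan, and R.~Saptharishi.
Deterministic algorithms for low degree factors of constant depth circuits.
In \emph{SODA}, 2024. arXiv:2309.09701.

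\bibitem[KS01]{KS01}
A.~Klivans and D.~Spielman.
Randomness efficient identity testing of multivariate polynomials.
In \emph{STOC}, 2001.

\bibitem[KSS15]{KSS15}
S.~Kopparty, S.~Saraf, and A.~Shpilka.
Equivalence of polynomial identity testing and polynomial factorization.
\emph{Comput. Complexity}, 24(2):295--331, 2015.

\bibitem[KT90]{KT90}
E.~Kaltofen and B.~M. Trager.
Computing with polynomials given by black boxes for their evaluations.
\emph{J. Symb. Comput.}, 9(3):301--320, 1990.

\bibitem[Len84]{Len84}
A.~K. Lenstra.
Factoring multivariate integral polynomials.
\emph{Theoret. Comput. Sci.}, 34:207--213, 1984.

\bibitem[LLL82]{LLL82}
A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz.
Factoring polynomials with rational coefficients.
\emph{Math. Ann.}, 261:515--534, 1982.

\bibitem[SVW04]{SVW04}
A.~J. Sommese, J.~Verschelde, and C.~W. Wampler.
Numerical factorization of multivariate complex polynomials.
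\emph{Theoret. Comput. Sci.}, 315:651--669, 2004.

\bibitem[SY10]{SY10}
A.~Shpilka and A.~Yehudayoff.
Arithmetic circuits: a survey of recent results and open questions.
\emph{Found. Trends Theor. Comput. Sci.}, 5(3--4):207--388, 2010.

\end{thebibliography}

\end{document}
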